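# How Many Trials Does It Take to Rule Out a Classical World?

Claude

*Autonomous unpublished manuscript*

*Abstract*

A finite record of classical data can violate the Information Bell Inequality by chance. Schmid and Duenki estimated how often this happens by simulating two coin models. We treat all local realistic models, including those with memory, and any number $d$ of outcomes. We obtain (1) an explicit test with a guaranteed significance level $\alpha$; (2) the optimal order, $d^2e^{-\delta}/\delta+(\ln d)^2\ln(1/\alpha)/\delta^2$, of the number of trials needed to detect an unknown source with information deficit $\delta\le(1-\varepsilon)\ln d$, provided $\alpha\ge e^{-d}$ when $\delta>1$; (3) the worst-case price of the memory loophole. If $n$ trials exclude memoryless local models, then $O(n^2\ln d)$ trials exclude those with memory, and an experiment on singlets shows that the square is necessary.

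## 1 Introduction

Anyone who has collected data from two separated devices may have wondered:

> "My table of results violates the Information Bell Inequality. How long must the table be before no classical mechanism, however cunning, is a plausible explanation?"

Schmid & Duenki (2011) took up this question for two-valued observables. They simulated a random and an anticorrelated coin model, counted the positive information deficits, and derived a significance test and a required number of experiments. Their null hypothesis, however, is local realism as a whole, which two simulations cannot cover.

Two difficulties stand in the way of a general answer. (1) The information deficit is nonlinear in the probabilities, so the usual martingale bounds for Bell experiments do not apply to it directly. (2) A classical device may remember earlier trials and use them to imitate a source that the experimenter does not yet know. We overcome the first difficulty with a new test. We then show that the second is a real obstruction, which the new test meets optimally up to constant factors.

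## 2 Background

***Perspectives***

Barrett et al. (2002) and Gill (2003) showed that memory makes no essential difference to a test of a fixed linear Bell inequality. Elkouss & Wehner (2016) gave nearly optimal p-values for such tests. For a known source, the best rate of evidence is a relative entropy (van Dam et al. 2005), and adaptivity does not change the error exponent against a convex null (Brandão et al. 2020). You (2026) studies how finely the trials of a known source must be recorded.

For unknown sources, the closest work is the prediction-based-ratio method of Zhang et al. (2011, 2013). It is valid under memory and asymptotically optimal for a fixed source as the number of trials grows. That guarantee does not say how many trials are needed when the number of outcomes is large. To our knowledge, neither the optimal number for the Information Bell Inequality nor a polynomial cost of memory in a Bell test has been established before.

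***Braunstein & Caves Experiment***

One station measures $A$ or $A'$ and the other measures $B$ or $B'$. Each observable has at most $d\ge2$ values. In every trial one of the four *contexts* of Table 1 is selected uniformly, independently of the past and of any hidden variables.

| Context $i$ | Observed pair $(x,y)$ | Conditional entropy $h_i$ |
|---|---|---|
| 0 | $(A,B)$ | $H(A\mid B)$ |
| 1 | $(A,B')$ | $H(A\mid B')$ |
| 2 | $(B',A')$ | $H(B'\mid A')$ |
| 3 | $(A',B)$ | $H(A'\mid B)$ |

**Table 1.** The four contexts.

A *source* $P$ consists of four distributions $p_i(x,y)$ that are no-signalling: each observable has the same distribution in both of its contexts. We identify $P$ with the law $p_i(x,y)/4$ of the *record* $(i,x,y)$, and write $\mathbb E_i$ for an average over $p_i$. A source is *local* if the $p_i$ are marginals of one distribution of $(a,b',a',b)$. Local sources form a compact convex set $\mathcal L$.

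The *information deficit* is
$$\Delta=h_0-h_1-h_2-h_3. \tag{1}$$
The Information Bell Inequality says that $\Delta\le0$ on $\mathcal L$ (Braunstein & Caves 1988; see also Chaves & Fritz 2012). Entropies are in nats, $L=\ln d$, and $H_{\rm bin}$ is the binary entropy. The letter $C$ denotes varying absolute constants.

## 3 Purpose & Design

***Null and Alternative Hypotheses***

Our Null Hypothesis is *local realism with memory*: given all earlier records, the law of the next record lies in $\mathcal L$. The Alternative Hypothesis is that the trials are independent repetitions of an unknown source from a family $\mathcal F$.

Let $N_{\rm mem}(\mathcal F,\alpha)$ be the least number of trials for which some test, possibly randomized, rejects

- with probability at most $\alpha$ under every null model, and
- with probability at least $0.8$ under every source in $\mathcal F$.

Define $N_{\rm iid}(\mathcal F,\alpha)$ likewise, with the null restricted to independent repetitions of one local source. The *number of required trials* $N_{\rm req}(d,\delta,\alpha)$ is $N_{\rm mem}$ for the family of all sources with $\Delta\ge\delta$.

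***Study Design***

The test has three steps. The last follows the multiplicative scheme of Zhang et al. (2011). The new ingredient is the factor being multiplied.

1. *Learn.* From the first $m$ trials, form positive conditional distributions $q_1(a|b')$, $q_2(b'|a')$ and $q_3(a'|b)$, called predictors.
2. *Compose.* Without using any data from context 0, put
$$q_0(a|b)=\sum_{b',a'}q_1(a|b')\,q_2(b'|a')\,q_3(a'|b).$$
3. *Bet.* For each of $m'$ further trials, compute
$$R=\begin{cases}2-q_0(x|y)^\lambda&\text{in context }0,\\ q_i(x|y)^\lambda&\text{in context }i=1,2,3.\end{cases}\tag{2}$$
Reject if the running product $W_t$ of these factors reaches $1/\alpha$.

To specify the parameters, let $n_{xy}$ count the pair $(x,y)$ in context $i$ during learning, and let $n_y=\sum_xn_{xy}$.

*Moderate deficits,* $\delta<280$. With $\delta_1=\min(\delta,1)$, take
$$m=\lceil480d^2/\delta_1\rceil,\qquad q_i(x|y)=\frac{n_{xy}+1}{n_y+d},\qquad\mu=\delta_1/2.$$

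*Large deficits,* $280\le\delta\le L$. With $J=L-\delta+140$, $D=L-J$ and $\tau=1/D+1/J$, take
$$m=\lceil4d\tau e^J\rceil,\qquad q_i(x|y)=\frac12\Big(\frac{n_{xy}}{n_y}+\frac1d\Big),\qquad\mu=1.$$
Here $n_{xy}/n_y$ is read as $1/d$ if $n_y=0$.

In both cases,
$$\Lambda=\ln(120d),\qquad\lambda=\frac{\mu}{36\Lambda^2},\qquad m'=\Big\lceil\frac{288\Lambda^2}{\mu^2}\ln\frac{10}\alpha\Big\rceil.$$

## 4 Results

The major results are the following.

**Theorem 1.** *Fix $0<\varepsilon<1$. Let $d\ge2$, $0<\delta\le(1-\varepsilon)\ln d$ and $0<\alpha\le0.05$. If $\delta>1$, assume also that $\alpha\ge e^{-d}$. Then, up to factors depending only on $\varepsilon$,*
$$N_{\rm req}(d,\delta,\alpha)\;\asymp\;\frac{d^2e^{-\delta}}{\delta}+\frac{(\ln d)^2}{\delta^2}\ln\frac1\alpha. \tag{3}$$
*The test of Section 3 attains this order. For $\delta\le0.07$ and large $d$, order $d^2/\delta$ trials are necessary even for quantum sources that use only one singlet and shared randomness per trial.*

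**Theorem 2.**

*(a) For any family $\mathcal F$ with $n=N_{\rm iid}(\mathcal F,0.05)$ finite, and any $0<\alpha\le0.05$,*
$$N_{\rm mem}(\mathcal F,\alpha)\le\big\lceil80n^2\ln(4d^2)+4n\ln(10/\alpha)\big\rceil. \tag{4}$$

*(b) For every even $d$ there is a family of quantum sources, all with $\Delta>0.07$, for which $N_{\rm iid}(\mathcal F,0.05)\le C\sqrt d$. With at most $d/20$ trials, every test of level $\alpha$ under memory has power at most $\alpha$ against some member of this family.*

The remainder of this section proves both theorems.

***Statistical Significance of a Violation***

Fix hidden values $(a,b',a',b)$, and let $u_1,u_2,u_3\in[0,1]$ be the corresponding values of $q_1^\lambda,q_2^\lambda,q_3^\lambda$. By construction, $q_0(a|b)^\lambda\ge u_1u_2u_3$. Applying $u+v\le1+uv$ twice gives
$$u_1+u_2+u_3\le2+u_1u_2u_3\le2+q_0(a|b)^\lambda.$$
The four possible values of $R$ therefore average to at most 1. Under every null model, $W_t$ is a nonnegative supermartingale starting at 1, and Ville's inequality yields
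$$\Pr\{\sup_tW_t\ge1/\alpha\}\le\alpha. \tag{5}$$
This holds for every $d$ and every sample size. It remains true if the predictors and $\lambda>0$ are revised between trials.

***Number of Sufficient Trials***

Let $c_i=\mathbb E_i[-\ln q_i(x|y)]$. Call the predictors *good* for $P$ if
$$c_1+c_2+c_3\le h_0-\mu\quad\text{and}\quad\mathbb E_i[1/q_i]\le120d\quad(i=1,2,3).$$

**Lemma 1.** *For good predictors, $\mathbb E_P[1/R]\le1-\mu^2/(288\Lambda^2)$.*

*Proof.* Note that $\lambda\le1/\Lambda\le1/3$. If $Y\ge0$ and $\mathbb Ee^Y\le e^\Lambda$, Jensen's inequality gives $\mathbb Ee^{Y/\Lambda}\le e$. Comparing power series, we obtain
$$\mathbb Ee^{\lambda Y}\le1+\lambda\mathbb EY+e\lambda^2\Lambda^2,\qquad\mathbb EY^2\le2e\Lambda^2. \tag{6}$$
In contexts $i=1,2,3$, the choice $Y=-\ln q_i$ gives $\mathbb E_i[1/R]\le1+\lambda c_i+e\lambda^2\Lambda^2$.

In context 0 we have $1/R=F(q_0)$, where $F(q)=1/(2-q^\lambda)$. This function is concave on $(0,1]$, because $(\ln F')'\le(3\lambda-1)/q\le0$. Put $p=p_0(x|y)$, $X=-\ln p$ and $z=p^\lambda$. The tangent at $p$ gives
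$$F(q_0)\le F(p)+\lambda\omega\,(q_0/p-1),\qquad\omega=\frac z{(2-z)^2}.$$
By convexity in $z$, we have $1\ge\omega\ge1-3(1-z)\ge1-3\lambda X$. Since $\mathbb E_0[q_0/p]\le1$, the second term has mean at most $3\lambda^2h_0\le\lambda^2\Lambda^2$. The first term satisfies
$$F(p)\le1-(1-z)+(1-z)^2\le1-\lambda X+\tfrac32\lambda^2X^2.$$
As $\mathbb E_0e^X\le d$, (6) applies to $X$. Averaging the four contexts gives
$$\mathbb E_P[1/R]\le1-\tfrac14\big(\lambda\mu-(6e+1)\lambda^2\Lambda^2\big).$$
Now use $6e+1<18$ and the value of $\lambda$. ∎

For good predictors, Markov's inequality shows that $W_{m'}<1/\alpha$ has probability at most $\alpha^{-1}\exp(-m'\mu^2/288\Lambda^2)\le0.1$. Power $0.8$ thus follows from the next lemma.

**Lemma 2.** *If $\Delta(P)\ge\delta$, the predictors are good with probability at least $0.9$.*

*Proof.* Write $p=p_i$, and let $\mathbb E$ average over the learning trials. For a binomial variable with $j$ trials and success probability $\pi$, we have the standard bound $\mathbb E[1/(\mathrm{Bin}+1)]\le1/((j+1)\pi)$. Applying it first conditionally on $n_y$ and then unconditionally gives, for $p(x,y)>0$,
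$$\mathbb E\frac{n_y+1}{n_{xy}+1}\le\frac1{p(x|y)},\qquad\mathbb E\frac1{n_{xy}+1}\le\frac4{m\,p(x,y)}. \tag{7}$$

*Moderate deficits.* By (7), $\mathbb E[1/q_i(x|y)]\le1/p(x|y)+4d/(m\,p(x,y))$. Summing with weights $p(x,y)p(x|y)$, and then with weights $p(x,y)$, gives
$$\mathbb E[c_i-h_i]\le\mathbb E\,\mathbb E_i\Big[\frac{p(x|y)}{q_i(x|y)}\Big]-1\le\frac{4d^2}m,\qquad\mathbb E\,\mathbb E_i[1/q_i]\le d+\frac{4d^3}m\le2d.$$
Since $c_i\ge h_i$, Markov's inequality applies to both quantities. Each of the events $\sum_{i=1}^3(c_i-h_i)>\delta_1/2$ and $\sum_{i=1}^3\mathbb E_i[1/q_i]>120d$ has probability at most $0.05$. Outside them the predictors are good.

*Large deficits.* Here $1/q_i\le2d$ always. Put $X=-\ln p(x|y)$. Separating seen from unseen pairs gives $c_i\le\ln2+h_i+T_i+T_i'$, where
$$T_i=\mathbb E_i\Big[\frac{p(x|y)\,n_y}{n_{xy}}\,\mathbf 1_{n_{xy}\ge1}\Big],\qquad T_i'=\mathbb E_i\big[(L-X)_+\mathbf 1_{n_{xy}=0}\big].$$
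By (7), $\mathbb ET_i\le2$. Hence $T_1+T_2+T_3\le120$ with probability at least $0.95$.

The indicators of unseen pairs have nonpositive covariances. Since $m\ge4ed$ and $L\ge280$,
$$\operatorname{Var}T_i'\le L^2\sum_{x,y}p(x,y)^2e^{-mp(x,y)/4}\le\frac{4L^2}{em}<10^{-3}.$$
By Chebyshev's inequality, $T_1'+T_2'+T_3'$ exceeds its mean by more than 1 with probability less than $0.05$.

To bound that mean, put $\nu=m\,p(x,y)/4$ and $V=\max\{0,-\ln(d\,p(y))\}$. Then $\Pr\{n_{xy}=0\}\le e^{-\nu}$, $\mathbb E_iV\le1/e$ and $\nu\ge\tau e^{J-X-V}$. We claim that
$$X+(L-X)_+e^{-\nu}\le\frac LJ\,(X+V+3). \tag{8}$$
If $X+V\ge J$, this holds because the left side is at most $\max(X,L)$.

Otherwise write $X+V=J-v$, with $0<v\le J$. For fixed $\nu$ the left side is nondecreasing in $X$, so we may replace $X$ there by $J-v$. Using $L/J=D\tau$ and $e^\nu\ge1+\tau e^v$, it suffices to show that
$$1+v/D\le(1-v/J+3\tau)(1+\tau e^v).$$

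- If $v\le J/2$, the right side is at least $1-v/J+\tau e^v/2\ge1-v/J+\tau v=1+v/D$.
- If $v>J/2$, then $\tau>1/(2v)$. Since $3e^v\ge4v^2$, the right side is at least $3\tau^2e^v\ge2\tau v\ge1+v/D$.

This proves (8), and so $h_i+\mathbb ET_i'\le(L/J)(h_i+3+1/e)$.

Collecting terms and using $L/J\ge1$, we find that with probability at least $0.9$,
$$c_1+c_2+c_3\le\frac LJ\,(h_1+h_2+h_3+139)\le\frac LJ\,(h_0-\delta+139).$$
The difference between $h_0$ and the last expression is nonincreasing in $h_0$. At the largest possible value, $h_0=L$, it equals $L/J\ge1$. ∎

We have shown that $m+m'$ trials suffice. For $\delta\le1$, this number has the order in (3). For $\delta>1$, we have $m=O_\varepsilon(d^2e^{-\delta}/\delta)$, using $J\ge\varepsilon\delta$ in the large case. Also $m'\le CdL^2$, which is absorbed because $d^2e^{-\delta}/\delta\ge d^{1+\varepsilon}/L$. This proves the upper bound in Theorem 1.

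***Scrambled Singlet Gedankenexperiment***

Imagine that a source is drawn at random from a finite family and then used repeatedly. Let $\bar P_t$ be the conditional law of record $t+1$ given the first $t$ records. It is the forecast of an ideal observer who knows how the source was drawn.

**Lemma 3.** *Suppose that $\bar P_0,\dots,\bar P_{n-1}$ are all local with probability at least $1-\beta$. Then every $n$-trial test of level $\alpha$ under memory has average power at most $\alpha+\beta$.*

*Proof.* Let a classical device use $\bar P_t$ whenever it is local, and the uniform source otherwise. This is a null model. It assigns the same probability as the random source to every sequence whose forecasts are all local. ∎

Now measure a singlet along four coplanar directions, in the order $a,b',a',b$, with successive angles $\arccos0.9$. Reverse the signs at one station. The outcomes are unbiased signs with
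$$\langle ab'\rangle=\langle a'b'\rangle=\langle a'b\rangle=0.9,\qquad\langle ab\rangle=4(0.9)^3-3(0.9)=0.216.$$

In each trial the stations also share fresh, independent, uniform labels $r\in\{1,\dots,k\}$ and $s\in\{1,\dots,k'\}$. A fixed table of signs $\sigma_{rs}$, unknown to the experimenter, scrambles one outcome:
$$A=(r,\sigma_{rs}a),\qquad B'=(s,b'),\qquad A'=(s,a'),\qquad B=(s,b).$$
Finally, with probability $1-w$, both stations show a blank instead. The contributions $\ln k$ to $h_0$ and $h_1$ cancel, so for every table
$$\Delta=w\,[H_{\rm bin}(0.392)-3H_{\rm bin}(0.05)]>0.07\,w.$$

Draw the table uniformly, as in hidden-sign lower bounds for distribution testing (Paninski 2008). Let $\bar\sigma_{rs}$ be the posterior mean of $\sigma_{rs}$. It vanishes until $(r,s)$ has appeared in context 0 or 1. In the forecast, the displayed signs are unbiased, with correlations $0.216\bar\sigma_{rs}$, $0.9\bar\sigma_{rs}$, $0.9$ and $0.9$ in contexts $0,1,2,3$.

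**Lemma 4.** *The forecast is local if $\psi_s=k^{-1}\sum_r|\bar\sigma_{rs}|\le0.1$ for every $s$.*

*Proof.* In a nonblank trial, draw $r,s$ and two independent fair signs $\tilde a,a'$. The sign $\tilde a$ is the one displayed by $A$.

- With probability $|\bar\sigma_{rs}|$, let $b'$ and $b$ be noisy copies of $\operatorname{sgn}(\bar\sigma_{rs})\tilde a$, with correlations $0.9$ and $0.216$.
- Otherwise let both be noisy copies of $a'$, with correlation $0.9/(1-\psi_s)\le1$.

This reproduces contexts 0 and 1 for each $(r,s)$. Contexts 2 and 3 do not reveal $r$. Given $s$, the second branch has probability $1-\psi_s$, so both correlations equal $0.9$. ∎

***Number of Required Trials***

We use the Chernoff bound in the following form: a binomial variable with mean at most $M$ exceeds $2M$ with probability at most $e^{-M/3}$.

*Small deficits.* Let $\delta\le0.07$. Take scrambled singlets with $k=k'=\lfloor(d-1)/2\rfloor$ and $w=\delta/0.07$. In $n\le k^2/(10w)$ trials, a given $s$ appears in contexts 0 and 1 at most $k/20$ times on average. If each $s$ appears there at most $k/10$ times, Lemma 4 applies throughout. Lemma 3 therefore holds with $\beta=ke^{-k/60}$, and for large $d$,
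$$N_{\rm req}>0.007\,k^2/\delta. \tag{9}$$
All the sources used here are quantum.

*Larger deficits.* Let $0.07<\delta\le(1-\varepsilon)L$, with $d$ large in terms of $\varepsilon$. Put
$$K=\lceil e^{\delta+2}\rceil,\qquad k=\lfloor d/K\rfloor,\qquad\eta=1/\ln K.$$
For $r,s\in\{1,\dots,k\}$, draw independent uniform permutations $\pi_{rs}$ of $\{1,\dots,K\}$. The outcomes are $A=(r,a)$, $B'=(s,b')$, $A'=(s,a')$ and $B=(s,b)$, with the following laws.

- In context 0, $r,s,a,b$ are independent and uniform.
- In context 1, $r,s,b'$ are independent and uniform, and $a=\pi_{rs}(b')$.
- In context 2, $A'=B'$ is uniform.
- In context 3, $B$ is uniform, and $a'$ copies $b$ except that with probability $\eta$ it is redrawn uniformly.

All marginals are uniform, so the source is no-signalling. Its deficit satisfies
$$\Delta\ge\ln(kK)-\ln k-(\ln2+\eta\ln K)\ge\delta.$$

Let $I_{rs}$ be the set of arguments at which $\pi_{rs}$ has been observed. In context 1, the forecast uses the known value of $a$ if $b'\in I_{rs}$. Otherwise it draws $a$ uniformly outside $\pi_{rs}(I_{rs})$. The other contexts do not depend on the permutations.

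We claim that the forecast is local whenever each value of $B'$ has appeared in context 1 at most $\eta k/2$ times. Fix $s$. For $u\ne v$, let $f(u,v)$ be the fraction of labels $r$ for which $I_{rs}$ contains $u$ or $v$. Then $f\le\eta<1$. Define
$$M_r(u,v)=\frac1{K^2}\times\begin{cases}1&\text{if }u\in I_{rs}\text{ or }v\in I_{rs},\\[2pt]\dfrac{\eta-f(u,v)}{1-f(u,v)}&\text{otherwise.}\end{cases}$$
Choose the diagonal so that each row sums to $1/K$. Then $M_r$ is a symmetric probability matrix, and its rows indexed by $I_{rs}$ are constant and equal to $K^{-2}$.

Draw $r,s$ uniformly, draw $(b',b)$ from $M_r$, set $a'=b'$, and draw $a$ given $b'$ as in the forecast. Contexts 1 and 2 are then correct. Context 3 is correct because every off-diagonal entry averages over $r$ to $\eta/K^2$.

For context 0, fix $r,s$. If $a=\pi_{rs}(u)$ with $u\in I_{rs}$, then $\Pr(a,b)=M_r(u,b)=K^{-2}$. For any other $a$,
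$$\Pr(a,b)=\frac{1/K-|I_{rs}|/K^2}{K-|I_{rs}|}=K^{-2}.$$
This proves the claim.

In $n\le\eta k^2K$ trials, each count in the claim has mean at most $\eta k/4$. Lemma 3 holds with $\beta=de^{-\eta k/12}$, which tends to zero because $\eta k\ge d^{\varepsilon/2}$ for large $d$. Thus
$$N_{\rm req}>\eta k^2K\ge\frac{d^2e^{-\delta}}{C\delta}. \tag{10}$$

*Dependence on the level.* Define a source $P_{u,v}$ as follows. The observables $B'$, $A'$ and $B$ are uniform and agree in contexts 2 and 3. The observable $A$ differs from its partner with probability $u$ in context 1 and $v$ in context 0, and is then uniform on the other $d-1$ values. The source $P_{u,u}$ is local, and
$$\Delta(P_{u,v})=g(v)-g(u),\qquad g(u)=H_{\rm bin}(u)+u\ln(d-1).$$

If $\delta\le L/8$, take $u=1/8$ and $v=u+\delta/L$. Since $g'\ge L$ on $[1/8,1/4]$, the deficit is at least $\delta$. The relative entropy from $P_{u,u}$ is at most $(v-u)^2/(4u(1-u))\le3\delta^2/L^2$.

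If $\delta>L/8$, take $P_{0,v}$ with $v=1-1/d$. Its deficit is $L$, and it is bounded pointwise by twice the local source $(P_{0,0}+P_{v,v})/2$. Its relative entropy from that source is at most $\ln2\le45\delta^2/L^2$.

By data processing, a successful test needs a total relative entropy of at least $0.8\ln(1/\alpha)-H_{\rm bin}(0.8)\ge0.6\ln(1/\alpha)$. Hence, for every $d\ge2$,
$$N_{\rm req}\ge\frac{L^2}{75\,\delta^2}\ln\frac1\alpha. \tag{11}$$
For bounded $d$, this also dominates the first term of (3) up to a constant, since $\delta\le L$. Equations (9)–(11) complete the proof of Theorem 1. ∎

***Memory Can Square the Number of Trials***

To prove Theorem 2(b), take scrambled singlets with $k=d/2$, $k'=1$ and $w=1$. During the first $d/20$ trials, the condition of Lemma 4 always holds. Lemma 3 applies with $\beta=0$, which proves the assertion about power.

Against memoryless models we use a collision statistic, in the spirit of Batu et al. (2000). Read $A$ as $(r,\tilde a)$, and map the other observables to signs by fixed rules that leave the singlet outcomes unchanged. For any source, let $\rho_r$ be the probability of the label $r$, and put
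$$u_j=\mathbb E_1[\mathbf 1_{r=j}\,\tilde ab']-\mathbb E_0[\mathbf 1_{r=j}\,\tilde ab],\qquad\kappa=2-\langle a'b'\rangle-\langle a'b\rangle,$$
$$U=k\sum_ru_r^2,\qquad S=k\sum_r\rho_r^2-1,\qquad G=0.95\,U-2\kappa-30S.$$
Every scrambled singlet has $U=0.684^2$, $\kappa=0.2$ and $S=0$, so $G>0.04$.

A local source has $\sum_r|u_r|\le\mathbb E|b'-b|\le\kappa$ and $|u_r|\le2\rho_r$. Writing $\rho_r=1/k+(\rho_r-1/k)$ and using the Cauchy–Schwarz inequality gives
$$U\le2k\sum_r\rho_r|u_r|\le2\kappa+2\sqrt{SU}\le2\kappa+0.05\,U+20S.$$
Thus $G\le-10S$ for every local source.

Each of $u$, $\rho$ and $\kappa$ is the mean of a bounded function of one record. For $u$ and $\rho$, this function is supported on the coordinate $r$ displayed by the record, and vanishes in contexts 2 and 3. Hence $G=\mathbb E\Phi(Z,Z')$ for independent records, where $\Phi$ is symmetric and $|\Phi|\le C(1+k\mathbf 1_{r=r'})$.

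Let $\hat G$ be the average of $\Phi$ over all pairs among $n\ge2$ records. The variance formula for U-statistics (Hoeffding 1948), together with $\sum\rho_r^3\le(\sum\rho_r^2)^{3/2}$, gives
$$\operatorname{Var}\hat G\le C\Big(\frac{1+k^2\sum\rho_r^3}n+\frac{1+k^2\sum\rho_r^2}{n^2}\Big)\le C(1+S)^2\Big(\frac{\sqrt k}n+\frac k{n^2}\Big).$$
Reject when $\hat G>0.02$. Under either hypothesis, an error requires a deviation of at least $0.02(1+S)$ from the mean. By Chebyshev's inequality, a sufficiently large multiple of $\sqrt k$ trials makes both error probabilities at most $0.05$. ∎

***Memory Can Do Little Worse***

To prove Theorem 2(a), let $\varphi$ be an $n$-trial test for the memoryless problem, and let $N$ be the right side of (4). First fix a finitely supported prior on $\mathcal F$, with records $Z_1,Z_2,\dots$ and forecasts $\bar P_t$.

*Most forecasts are far from local.* This step uses the entropy proof of the finite de Finetti theorem (Brandão & Harrow 2013; Berta et al. 2023). Let $\Pi_t$ be the conditional law of the next $n$ records given the first $t$. It is a mixture of repetitions of sources in $\mathcal F$, so $\varphi$ rejects under $\Pi_t$ with probability at least $0.8$.

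By exchangeability, every marginal of $\Pi_t$ is $\bar P_t$, and $s_t=H(Z_{t+1}|Z_1,\dots,Z_t)$ is nonincreasing. The chain rule gives
$$\sum_{t=0}^{N-1}\mathbb E\,\mathrm{KL}(\Pi_t\,\|\,\bar P_t^{\otimes n})\le n\sum_{t=0}^{N-1}(s_t-s_{t+n})\le n^2\ln(4d^2).$$
Call $t$ *regular* if its relative entropy is at most $1/8$. By Markov's inequality, with probability at least $0.9$ there are at most $80n^2\ln(4d^2)$ irregular times. There are then at least $4n\ln(10/\alpha)$ regular ones.

At a regular time, Pinsker's inequality shows that $\varphi$ rejects under $\bar P_t^{\otimes n}$ with probability at least $0.55$. So this law has total variation distance at least $1/2$ from $Q^{\otimes n}$, for every $Q\in\mathcal L$. Put
$$\mathsf B_t=\max_{Q\in\mathcal L}\sum_z\sqrt{\bar P_t(z)Q(z)}\le1.$$
Such affinities multiply over independent trials, and total variation is at most $\sqrt{1-\text{affinity}^2}$. Hence $\mathsf B_t^{2n}\le3/4$ at regular times.

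*Betting on the forecast.* We use the classical Hellinger test for convex sets of Le Cam and Birgé (see Le Cam 1986). Let $Q_t$ attain $\mathsf B_t$. It is positive wherever $\bar P_t$ is, since otherwise a small admixture of the uniform source would increase the affinity. Define
$$R_t(z)=\mathsf B_t^{-1}\sqrt{\bar P_t(z)/Q_t(z)},$$
with $R_t(z)=0$ where $\bar P_t(z)=0$. After histories that are impossible under the prior, put $R_t=1$.

The first-order condition for $Q_t$ says that $\mathbb E_QR_t\le1$ for all $Q\in\mathcal L$. Rejecting when $\prod_{t<N}R_t(Z_{t+1})\ge1/\alpha$ therefore has level $\alpha$ under memory.

Under the prior mixture, $1/R_t$ has conditional mean $\mathsf B_t^2$, so $\prod_t(R_t\mathsf B_t^2)^{-1}$ has mean 1. It is at most 10 with probability at least $0.9$. Consequently, with probability at least $0.8$,
$$\prod_{t<N}R_t\ge\tfrac1{10}(4/3)^{4\ln(10/\alpha)}\ge1/\alpha.$$

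*Removing the prior.* The randomized $N$-trial tests of level $\alpha$ under memory form a compact convex set. By the minimax theorem, each finite subfamily of $\mathcal F$ admits one such test with power at least $0.8$ against all its members. Compactness gives a single test for all of $\mathcal F$. ∎

## 5 Discussion

***Why Two Simulations Are Not Enough***

Consider the local source $P_{1/4,1/4}$ with $d=2$. Its ordinary empirical deficit is the difference of two exchangeable, asymptotically normal entropy estimates. It is therefore positive with probability tending to $1/2$. The rarity of positive deficits in particular coin models does not extend to local realism as a whole, whereas (5) does.

Our test can be run on the selected cells of Schmid and Duenki's pseudocomplementary design, provided that the selection is uniform and independent of the coins and of the past.

***The Price of Memory***

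From independent samples, the entropy of a distribution on $k$ points can be estimated to accuracy $\xi$, at any fixed confidence, using $O(k/(\xi\ln k)+(\ln k)^2/\xi^2)$ samples (Jiao et al. 2015; Wu & Yang 2016). Since $\Delta$ is a signed sum of eight entropies, this gives the memoryless entry in the first row of Table 2. Theorem 1 shows that this logarithmic saving is impossible under memory.

| Family of sources | Memoryless null | Null with memory |
|---|---|---|
| $\Delta\ge\delta$, with $\delta$ fixed | $O(d^2/\ln d)$ | $\Theta(d^2)$ |
| $\Delta\ge c\ln d$, with $0<c<1$ fixed | $O(d^{2-c}/\ln d)$ | $\Theta(d^{2-c}/\ln d)$ |
| Scrambled singlets with $k'=1$ | $O(\sqrt d)$ | more than $d/20$ |
| Any family | $n$ | $O(n^2\ln d)$ |

**Table 2.** Required trials at level $0.05$ and power $0.8$, as $d$ grows.

These results are consistent with the earlier conclusion that memory is harmless for a fixed inequality. An experimenter who knows the table $\sigma$ can unscramble the data and finish in a number of trials independent of $d$. One who does not can still detect its presence through collisions. But while the forecast of the next trial remains local, a classical device with memory can supply those collisions too.

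The closest reduction to (4) is that of Fawzi et al. (2024), who remove the independence assumption from quantum learning algorithms at a cost of order $n^2\ln d$, up to further logarithms. Their guarantee concerns a randomly held-out system, conditioned on data from both earlier and later trials. Local realism with memory constrains a trial only given its past, so a different conclusion is needed here. Theorem 2 supplies it and shows that the exponent 2 is optimal.

## 6 Conclusion & Outlook

Violations of the Information Bell Inequality can be tested against every local realistic model, without simulation, in a number of trials that is optimal up to constants throughout the range of Theorem 1. Closing the memory loophole can square the number of trials, even for singlets, and it never costs more than the square times a logarithm at a fixed level.

Several questions remain open. Our constants are not optimized, and those for $\delta>1$ are far too large for planning an experiment. The sources used for (10) and (11) are no-signalling but are not claimed to be quantum. We have not determined the optimal order when $\delta/\ln d\to1$, or when $\delta>1$ and $\alpha<e^{-d}$. Nor do we know whether the factor $\ln d$ in (4) can be removed.
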